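\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The $Z\to b\bar b$ Decay Asymmetry, the $hWW$ Coupling and Heavy Left-Right Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Valencia attributed the $Z\to b\bar b$ decay asymmetry to $Z$--$Z'$ mixing in a left-right model, and found that the $Z'$ must then be lighter than 600~GeV. We derive an exact tree-level inequality, valid for any gauge group and matter content, that limits the shift which $Z'$ bosons can induce in the right handed $Zb\bar b$ coupling. It involves the $\rho$ parameter and the $hWW$ coupling. For the same shift and the same perturbativity criterion, and in the absence of doubly charged bosons, it gives $M_{Z'}\lesssim4$~TeV. We construct a renormalizable, anomaly free left-right model that saturates the inequality. The model shifts both $Zb\bar b$ couplings in the direction required by the data, and at tree level it has $T=0$, universal lepton couplings and no right handed $Wtb$ vertex.
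\end{abstract}
\maketitle

\section{Introduction}

The forward-backward asymmetry $A^b_{FB}$ still gives the largest pull in the global electroweak fit, at present 2.3 standard deviations~\cite{gfitter}. It may be a fluctuation. If it is not, one would like to know what new particles it calls for and how heavy they can be.

We write the $Zb\bar b$ vertex as
\begin{equation}
{\cal L}=-\frac{g}{\cos\theta_W}\,\bar b\gamma^\mu\left[(g_{Lb}+\delta g_{Lb})P_L+(g_{Rb}+\delta g_{Rb})P_R\right]b\,Z_\mu ,
\end{equation}
where $g_{Lb}=-\frac12+\frac13\sin^2\theta_W$ and $g_{Rb}=\frac13\sin^2\theta_W$ at tree level. The data prefer~\cite{deblas}
\begin{equation}
\delta g_{Rb}=0.016\pm0.006,\qquad \delta g_{Lb}=0.002\pm0.001 .
\label{fit}
\end{equation}
The first shift lowers $A^b_{FB}$ and the second keeps $R_b$ near its measured value. A second solution, with the sign of $g_{Rb}$ reversed, is excluded by $pp\to Zh$ if it arises from dimension six operators~\cite{dermisek}.

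One way to obtain Eq.~(\ref{fit}) is to mix $b_R$ with an $SU(2)_L$ doublet that contains a quark $Y$ of charge $-4/3$~\cite{chang,mirrors}. This needs a $WYb$ coupling close to 0.2, and single production now excludes the value 0.2 for masses from 0.7 to 2.4~TeV~\cite{cmsY}.

Another way is to mix the $Z$ with a $Z'$. He and Valencia~\cite{HV} did this in a left-right model that singles out the third generation. For $\delta g_{Rb}=0.02$, the $T$ parameter and perturbativity led them to $M_{Z'}\le600$~GeV. They later found that $Z\to\tau^+\tau^-$ requires extra fermions, and that LEP-II requires $M_{Z'}\gtrsim500$~GeV~\cite{HV2}. A more recent renormalizable model has a $Z'$ near 115~GeV~\cite{liu}. Warped and composite models reach masses of about 3~TeV by using a custodial symmetry and giving $b_R$ positive $T_{3R}$~\cite{acdp,dmr,darold}. These are non-renormalizable effective theories. We know of no renormalizable model in that mass range, and of no general limit on the mass.

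In this paper we provide both, and show that they meet. In Section~II we present the model, and explain why the assignment of Ref.~\cite{HV} cannot work with a heavy $Z'$. In Section~III we derive the general bound, Eq.~(\ref{main}), and show that the model saturates it. In Section~IV we compare the model with present data.

\section{The Model}

The gauge group is $SU(3)\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with electroweak couplings $g_L$, $g_R$, $g_X$ and $Q=T_{3L}+T_{3R}+(B-L)/2$. All three generations are singlets of $SU(2)_R$,
\begin{align}
&Q_L=(3,2,1)(1/3),\quad U_R=(3,1,1)(4/3),\quad D_R=(3,1,1)(-2/3),\nonumber\\
&L_L=(1,2,1)(-1),\quad E_R=(1,1,1)(-2),
\end{align}
where the last number is $B-L$. We add two vector-like quarks,
\begin{equation}
\Psi_{L,R}=\begin{pmatrix}B^0\\ Y\end{pmatrix}_{L,R}=(3,1,2)(-5/3),\qquad Y'_{L,R}=(3,1,1)(-8/3),
\end{equation}
so that all anomalies cancel. The field $B^0$ has charge $-1/3$, and $Y$ and $Y'$ have charge $-4/3$. The physical $b_R$ will turn out to be $B^0_R$. This embedding of $b_R$ is borrowed from composite models~\cite{acdp,darold}, and a mirror doublet was used to cancel anomalies in Ref.~\cite{HV2}.

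The scalars are $H_L=(1,2,1)(-1)$, $H_R=(1,1,2)(-1)$ and a \emph{real} bidoublet $\phi=\tau_2\phi^*\tau_2=(1,2,2)(0)$. This bosonic sector has been studied for other purposes~\cite{kitano,abe}. The vevs are $\langle H_{L,R}\rangle=(v_{L,R}/\sqrt2,0)^T$ and $\langle\phi\rangle=(v_\phi/2){\bf 1}$. With $I_{L,R}=H_{L,R}^\dagger H_{L,R}$ and $I_\phi={\rm Tr}\,\phi^\dagger\phi$, we take the renormalizable potential
\begin{equation}
{\cal V}=\sum_{i,j=L,\phi,R}\frac{P_{ij}}{2v_iv_j}\Big(I_i-\frac{v_i^2}{2}\Big)\Big(I_j-\frac{v_j^2}{2}\Big)+\mu^2\Big|H_L-\frac{2v_L}{v_\phi v_R}\,\phi H_R\Big|^2 .
\label{pot}
\end{equation}
For positive definite $P$ it is non-negative, and it vanishes only on the gauge orbit of the stated vevs. The three radial modes have mass matrix
\begin{equation}
{\cal M}^2=P+\mu^2uu^T,\qquad u=(1,\,-v_L/v_\phi,\,-v_L/v_R)^T .
\label{hmass}
\end{equation}
The remaining physical scalars form a triplet of mass $\mu|u|$. The custodial symmetry is automatic, since the only invariant besides the $I_i$ is $H_L^\dagger\phi H_R$, and the phase of its coefficient can be removed.

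It is convenient to use the fields $w_L^a=g_LW_L^a$, $w_R^a=g_RW_R^a$ and $x^a=\delta^{a3}g_XX$, where $X$ is the $U(1)$ gauge boson. Their mass terms are
\begin{equation}
{\cal L}_M=\frac18\sum_a\left[v_L^2(w_L^a-x^a)^2+v_\phi^2(w_L^a-w_R^a)^2+v_R^2(w_R^a-x^a)^2\right].
\label{gmass}
\end{equation}
We define
\begin{equation}
F^2=v_\phi^2+v_R^2,\quad \epsilon=\frac{v_\phi^2}{F^2},\quad M_R=\frac{g_RF}{2},\quad v^2=v_L^2+\epsilon(1-\epsilon)F^2,\quad \omega=1-\frac{v_L^2}{v^2}.
\label{defs}
\end{equation}
We are interested in $g_R\gg g_L,g_X$, where $M_{W'}$ and $M_{Z'}$ equal $M_R$ up to relative corrections of order $g_{L,X}^2/g_R^2$. For a mode with momentum $p$, the equation of motion of $W_R$ reads
\begin{equation}
\left(1-p^2/M_R^2\right)w_R^a=\epsilon\,w_L^a+(1-\epsilon)\,x^a .
\label{eom}
\end{equation}

A fermion couples to the neutral fields through $T_{3L}(w_L^3-x^3)+Qx^3+T_{3R}(w_R^3-x^3)$. Along the $Z$ eigenvector we write $w_L^3-x^3=g_ZZ$ and $x^3=-s_*^2g_ZZ$. Every $SU(2)_R$ singlet then has the standard coupling $g_Z(T_{3L}-Qs_*^2)$, so $s_*^2$ is the effective $\sin^2\theta_W$ measured with leptons. Setting $p^2=M_Z^2$ in Eq.~(\ref{eom}) gives the shift for any other fermion, to all orders in the mixing,
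\begin{equation}
\delta g=T_{3R}\,\frac{\epsilon-s_*^2z}{1-z},\qquad z=\frac{M_Z^2}{M_R^2}.
\label{shift}
\end{equation}

This formula also holds in the model of Ref.~\cite{HV}, because a complex bidoublet and triplets only redefine the three vevs in the neutral part of Eq.~(\ref{gmass}). There $b_R$ has $T_{3R}=-1/2$. Since $\epsilon\ge0$, it follows for $M_R>M_Z$ that
\begin{equation}
\delta g_{Rb}\le\frac{s_*^2M_Z^2}{2(M_R^2-M_Z^2)}\qquad (T_{3R}=-\tfrac12).
\end{equation}
The sign of the mixing angle is therefore not free. A shift of $+0.02$ needs $M_R\le240$~GeV, and above the LEP-II limit of 500~GeV the shift cannot exceed 0.004. This is why we need $T_{3R}=+1/2$.

The standard fermions obtain their masses from $H_L$, and $B-L$ forbids any Yukawa coupling of $\phi$. Let $b_R^0$ be the combination of the $D_R$ that couples to $\Psi_L$. Leaving aside mixing between generations, the terms that involve it or the new quarks are
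\begin{align}
-{\cal L}_Y={}&y\,\bar Q_{3L}\tilde H_Lb^0_R+\lambda_1\bar\Psi_LH_Rb^0_R+\lambda_2\bar\Psi_L\tilde H_RY'_R+\lambda_3\bar\Psi_R\tilde H_RY'_L\nonumber\\
&+m_\Psi\bar\Psi_L\Psi_R+m_Y\bar Y'_LY'_R+{\rm h.c.},
\end{align}
with $\tilde H=i\tau_2H^*$. We take $m_\Psi$ and $m_Y$ small. This is technically natural, as they alone break a common phase rotation of $\Psi_R$ and $Y'_L$. With $m=yv_L/\sqrt2$ and $M_k=\lambda_kv_R/\sqrt2$, the charge $-1/3$ mass term is, up to signs,
\begin{equation}
\begin{pmatrix}\bar b_L^0&\bar B_L^0\end{pmatrix}
\begin{pmatrix}m&0\\ M_1&m_\Psi\end{pmatrix}
\begin{pmatrix}b_R^0\\ B_R^0\end{pmatrix}.
\end{equation}
To leading order in $m_\Psi$ there is a heavy quark $B$ with $M_B^2=M_1^2+m^2$, and a light one with
\begin{equation}
b_R=B_R^0,\qquad b_L=c_Lb_L^0-s_LB_L^0,\qquad m_b=s_Lm_\Psi ,
\end{equation}
where $s_L=m/M_B$ and $c_L=M_1/M_B$. In the charge $-4/3$ sector, $Y_L$ pairs with $Y'_R$ with mass $M_2$, and $Y_R$ pairs with $Y'_L$ with mass $M_3$. Eq.~(\ref{shift}) now gives, up to relative corrections of order $m_\Psi^2/M_B^2$,
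\begin{equation}
\delta g_{Rb}=\frac{\epsilon-s_*^2z}{2(1-z)}\approx\frac{\epsilon}{2},\qquad
\delta g_{Lb}=s_L^2\Big(\frac12+\delta g_{Rb}\Big).
\label{model}
\end{equation}
Both shifts are positive for a heavy $Z'$, as Eq.~(\ref{fit}) requires. The $Z$ couplings of the top quark and of the $\tau$ keep their standard form.

\section{A General Bound}

We now ask how heavy the $Z'$ can be in any model. Consider a spontaneously broken gauge theory with arbitrary gauge group, scalars and fermions, at tree level. We need two sum rules, those that ensure tree unitarity in $b_R\bar b_R\to W^+W^-$ and $W^+W^-\to W^+W^-$~\cite{ls,clt,ghw}. Rules of this type have been used to limit $Z'$ masses in $W'$ models~\cite{babu}, to relate $W'$ couplings to Higgs couplings~\cite{abe}, and to study the quark mixing solution of the $A^b_{FB}$ problem~\cite{gu}. What is new here, to our knowledge, is their combination into a sharp bound on $\delta g_{Rb}$. We derive both from the gauge algebra, so that it is clear that no expansion in mixing angles is involved.

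Take real, canonically normalized gauge fields $A^a$ in the mass basis. Absorb all couplings and any kinetic mixing into Hermitian generators, $D_\mu=\partial_\mu+iA^a_\mu G^a$. Then $[G^a,G^b]=if^{abc}G^c$ with $f^{abc}$ totally antisymmetric. Collect the scalars in a real vector with vev $\varphi$. On this vector the $G^a$ are imaginary and antisymmetric, and
\begin{equation}
(G^a\varphi)^\dagger(G^b\varphi)=M_a^2\,\delta^{ab}.
\label{orth}
\end{equation}
Let $A^{1}$ and $A^2$ make up the observed $W$, and put
\begin{equation}
G^\pm=\frac{G^1\pm iG^2}{\sqrt2},\qquad N=\{G^+,G^-\},\qquad K=[G^+,G^-]=\sum_Vc_VG^V .
\label{comm}
\end{equation}
Here $c_V=f^{12V}$ is the $VWW$ coupling, and $V$ runs over the photon ($c_\gamma=e$), the $Z$ and the other neutral bosons $Z'_i$. Our only assumption about the $Z'_i$ is that those which couple to $WW$ have $M_i>2M_W/\sqrt3=93$~GeV.

We define the electroweak parameters through the measurable $ZWW$ vertex,
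\begin{equation}
g^2=e^2+c_Z^2,\qquad \cos\theta_W=\frac{c_Z}{g},\qquad v=\frac{2M_W}{g},\qquad \rho=\frac{M_W^2}{M_Z^2\cos^2\theta_W}.
\label{scheme}
\end{equation}
The $Z$ coupling of $b_R$ is $(g/\cos\theta_W)(\frac13\sin^2\theta_W+\delta g_{Rb})$, and its $Z'_i$ coupling is called $a_i$. We also write $\|G^-b_R\|^2=g^2V_Y^2/2$ and $\|G^+b_R\|^2=g^2V_U^2/2$. Thus $V_Y^2$ and $V_U^2$ are the squared $W$ couplings of $b_R$, summed over all quarks of charge $-4/3$ and $2/3$ respectively.

The expectation value of $K$ in the state $b_R$ is, by Eq.~(\ref{comm}),
\begin{equation}
\frac{g^2}{2}\left(V_Y^2-V_U^2\right)=-\frac{e^2}{3}+g^2\Big(\frac13\sin^2\theta_W+\delta g_{Rb}\Big)+\sum_ic_ia_i .
\end{equation}
Since $e=g\sin\theta_W$, this is
\begin{equation}
\delta g_{Rb}=\frac12\left(V_Y^2-V_U^2\right)+\delta_{Z'},\qquad \delta_{Z'}\equiv-\frac{1}{g^2}\sum_ic_ia_i .
\label{rule1}
\end{equation}
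A positive shift at tree level therefore has only two possible sources, a quark of charge $-4/3$ or a $Z'$.

For the second sum rule we evaluate
\begin{equation}
\|G^+G^+\varphi\|^2=\varphi^\dagger G^-(G^+G^--K)G^+\varphi=\|G^-G^+\varphi\|^2-\varphi^\dagger G^-KG^+\varphi .
\label{step}
\end{equation}
We have $G^-G^+=(N-K)/2$, where $N\varphi$ is real and $K\varphi$ is imaginary. The first term on the right is then $(\|N\varphi\|^2+\|K\varphi\|^2)/4$. In the second term we move $K$ to the right. By the antisymmetry of $f^{abc}$, $[K,G^+]$ equals $(\sum_Vc_V^2)G^+$ plus generators other than $G^{1,2}$, and the latter drop out by Eq.~(\ref{orth}). Hence
\begin{equation}
\varphi^\dagger G^-KG^+\varphi=M_W^2\sum_Vc_V^2-\frac12\|K\varphi\|^2+\frac12(N\varphi)^\dagger K\varphi .
\end{equation}
The last term is imaginary and all the others are real, so it vanishes. Using $\|K\varphi\|^2=\sum_Vc_V^2M_V^2$, Eq.~(\ref{step}) becomes
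\begin{equation}
\|N\varphi\|^2+\sum_Vc_V^2\left(3M_V^2-4M_W^2\right)=4\|G^+G^+\varphi\|^2\equiv g^2M_W^2\,d .
\label{rule2}
\end{equation}
The vector $G^+G^+\varphi$ carries two units of charge, so $d=0$ unless the theory has a doubly charged scalar or gauge boson.

Let the 125~GeV boson $h$ lie along the unit vector $n$. The scalar kinetic term gives its coupling to $W^+W^-$ as $n\cdot N\varphi\equiv\kappa\,gM_W$, with $\kappa=1$ in the standard model. Therefore $\|N\varphi\|^2\ge\kappa^2g^2M_W^2$. The photon and the $Z$ together contribute $g^2M_W^2(3/\rho-4)$ to the sum in Eq.~(\ref{rule2}), and we find
\begin{equation}
\sum_ic_i^2\left(3M_i^2-4M_W^2\right)\le g^2M_W^2\,\Delta,\qquad
\Delta\equiv1-\kappa^2+3\Big(1-\frac1\rho\Big)+d .
\label{delta}
\end{equation}
All the weights $3M_i^2-4M_W^2$ are positive. The Cauchy--Schwarz inequality applied to Eq.~(\ref{rule1}) then gives our main result,
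\begin{equation}
\boxed{\;\delta_{Z'}^2\le\frac{v^2\Delta}{12}\sum_i\frac{a_i^2}{M_i^2-\frac43M_W^2}\;}
\label{main}
\end{equation}

The light $Z'$ of the earlier renormalizable models is explained by a special case. Suppose that the $W$ is an unmixed $SU(2)_L$ boson, and that only doublets and singlets of $SU(2)_L$ have vevs. Then $K=g_L^2T_{3L}$, so that $\sum_Vc_V^2=g_L^2$ and $\sum_Vc_V^2M_V^2=g_L^2M_W^2$. These imply $\sum_ic_i^2(M_i^2-M_W^2)=g^2M_W^2(1-1/\rho)$, and the same argument gives
\begin{equation}
\delta_{Z'}^2\le\frac{v^2}{4}\Big(1-\frac1\rho\Big)\sum_i\frac{a_i^2}{M_i^2-M_W^2}.
\label{nomix}
\end{equation}
For a heavy $Z'$, $\rho-1$ is the mixing contribution to $\alpha T$. The inputs of Ref.~\cite{HV} are $\delta_{Z'}=0.02$, $T<0.26$ and $\sum_ia_i^2\le4\pi$. With them Eq.~(\ref{nomix}) puts the lightest $Z'$ below 1~TeV, however many $U(1)$ factors are added. The lower figure of 600~GeV in Ref.~\cite{HV} also includes top quark loops.

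In general $\Delta$ can be much larger than $3(1-1/\rho)$. ATLAS finds $\kappa=1.002^{+0.027}_{-0.026}$ in a fit with one modifier for vector bosons, one for fermions and no new decays~\cite{atlasH}. At two standard deviations, and for $d=0$, this allows $\Delta\lesssim0.1$.\footnote{The scheme of Eq.~(\ref{scheme}) has little effect on the numbers. Let $c_0=M_W/M_Z$, $g_0^2=e^2/(1-c_0^2)$, $c_Z=g_0c_0g_1^Z$ and $\kappa g=\kappa_0g_0$. Then $g^2(\Delta-d)=g_0^2[1-\kappa_0^2+(4c_0^2-3)((g_1^Z)^2-1)]$. A one percent change in $g_1^Z$ moves $\Delta$ by about 0.002 and $\delta g_{Rb}$ by less than 0.001.} Eq.~(\ref{main}) then limits the mass of the lightest $Z'$ that couples to $b_R$,
\begin{equation}
M_{Z'}\lesssim4.0~{\rm TeV}\;\Big(\frac{0.02}{\delta_{Z'}}\Big)\Big(\frac{\Delta}{0.1}\Big)^{1/2}\Big(\frac{\sum_ia_i^2}{4\pi}\Big)^{1/2}.
\label{ceiling}
\end{equation}
Since $\Gamma(Z'\to b_R\bar b_R)=a^2M_{Z'}/8\pi$, a single $Z'$ with a width below ten percent of its mass must be lighter than 1.8~TeV for the same $\delta_{Z'}$ and $\Delta$. Conversely, a multi-TeV $Z'$ requires either a reduced $hWW$ coupling or a doubly charged boson.

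We now show that the model of Section~II saturates Eq.~(\ref{main}). It has $d=0$ and a single $Z'$, so the Cauchy--Schwarz step is an equality. It remains to arrange that $n$ be parallel to $N\varphi$. By Eq.~(\ref{eom}), the $W$ generators are proportional to $T_L^a+\eta T_R^a$ with $\eta=\epsilon/(1-M_W^2/M_R^2)$. Acting twice on the vevs gives a vector in the space of radial modes,
\begin{equation}
N\varphi\propto\left(v_L,\;(1-\eta)^2v_\phi,\;\eta^2v_R\right)^T .
\label{nphi}
\end{equation}
Let $n$ be the unit vector in this direction, and choose $\mu$ and $m_0$ with $\mu|u\cdot n|<m_h<m_0$. Then set
\begin{equation}
q=m_h^2\,n-\mu^2(u\cdot n)\,u,\qquad P=\frac{qq^T}{n\cdot q}+m_0^2\left(1-nn^T\right).
\end{equation}
Because $n\cdot q>0$, the matrix $P$ is positive definite. Because $Pn=q$, Eq.~(\ref{hmass}) gives ${\cal M}^2n=m_h^2n$, and the other two eigenvalues are at least $m_0^2$. With this potential Eq.~(\ref{main}) holds with equality, so its coefficient cannot be improved.

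As a check, take $g_R\gg g_{L},g_X$. Then $a=g_R/2$, $\rho=1$, $V_U=0$ and $V_Y=\eta=\epsilon$. Eqs.~(\ref{model}), (\ref{rule1}), (\ref{nphi}) and (\ref{defs}) give
\begin{align}
\delta_{Z'}&=\tfrac12\epsilon(1-\epsilon),\qquad M_{Z'}^2=\frac{g_R^2v^2\omega}{8\,\delta_{Z'}},\nonumber\\
1-\kappa^2&=1-\frac{v_L^2+(1-\epsilon)^4v_\phi^2+\epsilon^4v_R^2}{v^2}=6\,\omega\,\delta_{Z'} ,
\label{check}
\end{align}
and the two sides of Eq.~(\ref{main}) agree. The 4.0~TeV of Eq.~(\ref{ceiling}) is reached for $\omega=5/6$, that is, for $v_L=100$~GeV.

\section{Constraints}

To compare with data we use a less extreme point, chosen to reproduce the central values of Eq.~(\ref{fit}),
\begin{equation}
g_R=5,\quad\epsilon=0.032,\quad\omega=0.6,\quad s_L^2=0.004,\quad M_B=M_2=M_3=2~{\rm TeV}.
\label{bench}
\end{equation}
It has $(v_L,v_\phi,v_R)=(156,194,1066)$~GeV, $m_\Psi\approx40$~GeV, $\lambda_k\approx2.7$, and
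\begin{equation}
M_{Z'}\approx M_{W'}\approx2.7~{\rm TeV},\qquad\delta g_{Rb}=0.0159,\qquad\delta g_{Lb}=0.0021 .
\end{equation}
This $g_R$ satisfies the criterion $g_R\lesssim7$ of Ref.~\cite{HV}, and is at the stricter limit adopted in Ref.~\cite{hhv}. The couplings are nevertheless large. We expect higher orders to change the new contributions by relative amounts of order $g_R^2/16\pi^2\approx0.2$.

We begin with the oblique parameters~\cite{pt,bprs}. Eliminating $W_R$ with Eq.~(\ref{eom}) leaves, besides the $W_L$ and $X$ kinetic terms,
\begin{equation}
{\cal L}_{\rm eff}=\frac12\sum_a\left[\frac{v^2}{4}(w_L^a-x^a)^2-\frac{p^2}{g_R^2}\,\frac{\left(\epsilon w_L^a+(1-\epsilon)x^a\right)^2}{1-p^2/M_R^2}\right].
\end{equation}
This identifies the $v$ of Eq.~(\ref{defs}) with 246~GeV. The charged and neutral $W_L$ self-energies are identical, and the $w_L^3x^3$ term gives $S$. At tree level,
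\begin{equation}
T=U=0,\qquad S=\frac{16\pi\,\epsilon(1-\epsilon)}{g_R^2}=0.062 .
\end{equation}
Thus $W$--$W'$ mixing cancels the contribution of $Z$--$Z'$ mixing to $T$ for any values of the vevs. The terms of order $p^4$ give corrections below $10^{-5}$.

The Yukawa couplings break the custodial symmetry, so we need the quark loop contribution to $T$. We neglect $m_\Psi$ and $m_Y$. At zero momentum $w_L^a$ couples to $J^a=T_L^a+\epsilon T_R^a$. No massive quark has both chiralities coupled to $J^a$, and the self-energies reduce to
\begin{equation}
\Pi_{aa}(0)=\frac{3}{8\pi^2}\sum_{i,j}|J^a_{ij}|^2\int_0^1d\xi\,m_\xi^2\log\frac{\Lambda^2}{m_\xi^2},\qquad m_\xi^2=\xi m_i^2+(1-\xi)m_j^2 ,
\end{equation}
where the sum includes both chiralities. The integral equals the average of $m_i^2\log(\Lambda^2/m_i^2)$ and $m_j^2\log(\Lambda^2/m_j^2)$, plus $\theta(m_i,m_j)/4$, with the usual function~\cite{lavoura}
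\begin{equation}
\theta(m_1,m_2)=m_1^2+m_2^2-\frac{2m_1^2m_2^2}{m_1^2-m_2^2}\log\frac{m_1^2}{m_2^2}.
\end{equation}
The averaged terms cancel in $\alpha T=4(\Pi_{11}-\Pi_{33})/v^2$, because $(J^1)^2=(J^3)^2$ on every multiplet. The only off-diagonal element of $J^3$ is $|J^3_{bB}|=(1+\epsilon)s_Lc_L/2$. Subtracting the standard model term we obtain
\begin{align}
\alpha T=\frac{3}{16\pi^2v^2}\Big\{&s_L^2\left[\theta(m_t,M_B)-m_t^2\right]-(1+\epsilon)^2s_L^2c_L^2M_B^2\nonumber\\
&+\epsilon^2\left[M_3^2+s_L^2M_2^2+c_L^2\,\theta(M_B,M_2)\right]\Big\}.
\end{align}
For Eq.~(\ref{bench}) and $m_t=163$~GeV this is $T=0.083$. The large top quark logarithm of Ref.~\cite{HV} does not appear, because $t_R$ is a singlet.

The reduced Higgs coupling adds~\cite{bbrv} $\delta S=L/12\pi=0.009$ and $\delta T=-3L/(16\pi\cos^2\theta_W)=-0.027$, where $L=(1-\kappa^2)\log(M_R^2/m_h^2)$. Altogether $S\approx0.07$ and $T\approx0.06$. We have not computed the remaining one-loop terms, which we estimate to be of order $(\delta g_{Rb}/\pi)\log(M_R^2/M_Z^2)\approx0.03$.

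Table~\ref{tab} shows the resulting observables. We have used $A^b_{FB}=\frac34A_\ell A_b$ and $\Gamma_{b\bar b}\propto g_{Lb}^2+g_{Rb}^2$, with the effective standard model couplings $-0.4196$ and $0.0771$~\cite{dermisek}. The oblique corrections enter through the linear formulas of Ref.~\cite{pt}, for example $\delta s_*^2=0.0036S-0.0026T$ and $\delta M_W=(0.45T-0.29S)$~GeV. The pull of $A^b_{FB}$ disappears. That of $A_\ell$ grows from 1.5 to 1.9 standard deviations, and all other entries are within one standard deviation.

\begin{table}[htb]
\caption{Measurements and standard model predictions from Ref.~\cite{gfitter}, and the values for Eq.~(\ref{bench}). The last column is a single point and not a global fit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
&Measured&Standard model&This model\\ \hline
$A^b_{FB}$&$0.0996\pm0.0016$&0.1033&0.0994\\
$A_b$&$0.923\pm0.020$&0.935&0.905\\
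$R_b$&$0.21629\pm0.00066$&0.21588&0.2168\\
$R_\ell$&$20.767\pm0.025$&20.748&20.770\\
$\Gamma_Z$ (GeV)&$2.4955\pm0.0023$&2.4945&2.4974\\
$\sigma^0_{\rm had}$ (nb)&$41.480\pm0.033$&41.491&41.472\\
$A_\ell$&$0.1499\pm0.0018$&0.1472&0.1464\\
$s_*^2$ (hadron colliders)&$0.23149\pm0.00021$&0.23150&0.23160\\
$M_W$ (GeV)&$80.3625\pm0.0077$&80.356&80.362
\end{tabular}
\end{ruledtabular}
\end{table}

The scalar potential need not be specially aligned for this point. It is enough to let $I_L$ and $I_\phi$ enter the first term of Eq.~(\ref{pot}) only through their sum, with no cross term with $I_R$. Then $n\propto(v_L,v_\phi,0)$ is orthogonal to $u$ and is a mass eigenvector for any $\mu$. For $\mu=2$~TeV the charged scalar has a mass of 2.6~TeV. The Higgs couplings to vector bosons and to fermions are
\begin{equation}
\kappa=\frac{v_L^2+(1-\epsilon)^2v_\phi^2}{v\,(v_L^2+v_\phi^2)^{1/2}}=0.971,\qquad
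\kappa_F=\frac{v}{(v_L^2+v_\phi^2)^{1/2}}=0.990 .
\end{equation}
Each is within 1.2 standard deviations of the ATLAS result, which for fermions is $\kappa_F=0.945^{+0.043}_{-0.041}$~\cite{atlasH}. The value of $1-\kappa^2$ is only two percent above the minimum given by Eq.~(\ref{check}).

We turn next to flavor. In Ref.~\cite{HV}, $W$--$W'$ mixing is severely limited by a contribution to $b\to s\gamma$ that is enhanced by $m_t/m_b$. Here the partner of $b_R$ is $Y_R$. There is no right handed $Wtb$ vertex at tree level, and that contribution is absent. Tree-level flavor changing neutral currents vanish if the down-type Yukawa matrix is diagonal in a basis where only $b_R^0$ couples to $\Psi_L$, with the CKM matrix coming from the up sector. We assume this alignment, which corresponds to the choice $V_R^d\approx1$ in Ref.~\cite{HV}.

Finally we consider direct searches. The new quarks lie above the pair production limit of 1.7~TeV for decays to $Wb$~\cite{atlasY}. Having two of them with charge $-4/3$ doubles the rate, which is less than the fall in cross section between 1.7 and 2~TeV. Their single production is governed by $V_Y\approx2\delta g_{Rb}=0.032$, whereas the quark mixing solution needs $V_Y=(2\delta g_{Rb})^{1/2}=0.18$. The rate constrained in Ref.~\cite{cmsY} is thus thirty times smaller in our model. The coupling $g_{Rb}+\delta g_{Rb}=0.093$ is inside the $1\sigma$ range $[0.032,0.119]$ obtained from $pp\to Zh$~\cite{dermisek}.

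The $Z'$ and $W'$ couplings to leptons and light quarks are below 0.03, so the main production channel is $b\bar b\to Z'$. The $Z'$ is broad, with $\Gamma/M\approx0.3$, and the narrow resonance limits in $b\bar b$~\cite{cmsbb} do not apply to it directly. We have not recast the $b\bar b$, $Zh$ and $WW$ searches for such a resonance, and we make no claim about their outcome. They, together with dijet angular distributions~\cite{dijet}, are the most direct tests of the model.

In conclusion, we have found the largest tree-level shift in $g_{Rb}$ that $Z'$ bosons of given masses and couplings can produce, and a renormalizable left-right model that attains it. For the shift and the perturbativity criterion of Ref.~\cite{HV}, the upper limit on the $Z'$ mass moves from 600~GeV to 4~TeV, and it cannot move further without doubly charged bosons. The price of a multi-TeV $Z'$ is a deficit of a few percent in the $hWW$ coupling. A Higgs factory that established $\Delta<0.01$ would bring the limit down to 1.3~TeV.

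\end{document}
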